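\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The Eisenbud--Huneke--Ulrich conjecture in positive dimension]{The Eisenbud--Huneke--Ulrich conjecture\\ in positive dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

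\begin{abstract}
We extend the Eisenbud--Huneke--Ulrich conjecture from $\m$-primary ideals to ideals of points and curves, and prove it together with a sharp regularity bound for every power. The statement fails from surfaces on, and for local complete intersections we bound the failure.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $S=\CC[x_0,\dots,x_n]$, let $\m=(x_0,\dots,x_n)$, and let $I$ be a nonzero proper homogeneous ideal. When $I$ is $\m$-primary and generated in degree $d$, three conditions on a power of $I$ are equivalent:
\begin{enumerate}
\item $I^t=\m^{td}$.
\item The minimal free resolution of $I^t$ is linear.
\item The Castelnuovo--Mumford regularity of $I^t$ is $td$.
\end{enumerate}
The last two remain meaningful, and equivalent, when $I$ is not $\m$-primary. The resolution of an ideal generated in degree $d$ is \textbf{linear for $p$ steps} if $\Tor_i^S(I,\CC)$ lives in degree $d+i$ for all $i\le p$. The following was conjectured by Eisenbud, Huneke, and Ulrich \cite[Conjecture~1.4]{EHU}.

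\begin{theorem}[Yang \cite{Yc}]\label{thm:yang}
Let $I$ be $\m$-primary and generated in degree $d$. If its resolution is linear for $p\ge1$ steps, then $I^t=\m^{td}$ whenever $t\ge n/p$.
\end{theorem}

\noindent
Yang needs linearity only after sheafification; see \cite{Ya,Yb} for his earlier partial results. Two questions remain: how far the $\m$-primary hypothesis can be relaxed, and how large $\reg(I^t)$ can be when $t<n/p$.

On the first question, Eisenbud, Huneke, and Ulrich showed that $I^2$ has a linear resolution if $\dim S/I\le1$ and $p\ge n/2$ \cite[Theorem~1.3]{EHU}. Bounds for powers that involve the regularity of $I$, and so its whole resolution, are due to Chandler \cite{Chandler} and Geramita, Gimigliano, and Pitteloud \cite{GGP} for $\dim S/I\le 1$, to Chardin \cite{Chardin} for generically complete intersections with $\dim S/I=2$, and to Ein, H\`a, and Lazarsfeld \cite{EHL} for the saturation degree in the case of curves. On the second question, Yang proved for $\m$-primary ideals that $\reg(S/I)\le\lceil\frac{n+1}{p+1}\rceil(d-1)$ and $\reg(I^t)\le\reg(I)+(t-1)d$ \cite[Theorem~1.3, Lemma~2.2]{Ya}.

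We treat the two questions together, and allow generators of different degrees. Fix $d,p\ge1$. We call $I$ \textbf{$(d,p)$-linear} if $\Tor_i^S(I,\CC)$ lives in degrees at most $d+i$ for all $i\le p$. We call $I$ \textbf{virtually $(d,p)$-linear} if there is a complex
\begin{equation}\label{eq:A}
0\lra A^{-p}\lra\cdots\lra A^{-1}\lra A^0\lra I\lra0
\end{equation}
such that $A^{-i}$ is a finite graded free module generated in degrees at most $d+i$, the map $A^0\to I$ is onto, and the sheafification is exact at $A^0,\dots,A^{-p+1}$. This covers the $(d,p)$-linear ideals, and also the ideals that are virtually linear for $p$ steps in the sense of \cite{Yc}. Set
\[c(t)=td+(d-1)\max\left\{0,\left\lceil\frac{n-tp}{p+1}\right\rceil\right\}.\]

\begin{theorem}\label{thm:main}
Let $I$ be virtually $(d,p)$-linear, and assume one of the following:
\begin{enumerate}
\item[(a)] $\dim S/I\le1$.
\item[(b)] $\dim S/I=2$, $p\ge2$, and $I_\p$ is of linear type (for instance, a complete intersection) for every prime $\p\supseteq I$ with $\dim S/\p=2$.
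\end{enumerate}
Then
\[\reg(I^t)\le c(t)\quad\text{for all }t\ge1.\]
In particular, if $I$ is generated in degree $d$, then $I^t$ has a linear resolution for all $t\ge n/p$. The same holds over an arbitrary field if $I$ is $(d,p)$-linear and $\dim S/I\le\min\{1,p-1\}$.
\end{theorem}

For $\m$-primary ideals, the range $t\ge n/p$ is Yang's theorem and the case $t=1$ is his regularity bound. As an example of (b), take a smooth curve of genus $g$ embedded by a complete linear series of degree $2g+1+k$, with $k\ge3$. Its ideal is generated by quadrics and is linear for $k-1$ steps \cite{Green}. So its $t$-th power has a linear resolution for $t\ge(g+1+k)/(k-1)$, and for all $t\ge2$ once the degree is at least $3g+4$.

In higher dimension a correction term appears. It does not depend on $n$, $p$, or $t$.

\begin{theorem}\label{thm:lci}
Let $I$ be $(d,p)$-linear with $d\ge2$. If $\Proj(S/I)$ is a local complete intersection of dimension $e$, where $0\le e\le p-2$, then
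\[\reg(I^t)\le c(t)+\left\lfloor\frac e2\right\rfloor(d-2)\quad\text{for all }t\ge1.\]
\end{theorem}

Conca found ideals in four variables with $\dim S/I=2$ and a linear resolution, for which the first power without a linear resolution occurs arbitrarily late \cite{Conca}. So the local hypothesis in (b) cannot be dropped. The next result shows that the bound in Theorem~\ref{thm:main} is attained, and that its other restrictions are needed too.

\begin{theorem}\label{thm:sharp}
There are ideals $I$ generated in degree $d$ with the following properties.
\begin{enumerate}
\item For any $n,p\ge 1$ and any $d>1$ with $d\equiv1\pmod{p+1}$: $I$ is $\m$-primary and linear for $p$ steps, $\reg(I^t)>td$ for $t<n/p$, and $\reg(I^t)=c(t)$ whenever $p+1$ divides $n+t$.
\item For any $p\ge1$ and $d=p+3$: $I$ is linear for $p$ steps, $\Proj(S/I)$ is smooth of dimension $p$, and no power of $I$ has a linear resolution.
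\item For any $e\ge2$ and $d>e$: $I$ has a linear resolution, $\Proj(S/I)$ is a local complete intersection of dimension $e$, smooth if $e\ge4$, and $\reg(I^t)\ge td+d-2$ for all $t\ge2$.
\end{enumerate}
\end{theorem}

\noindent
Thus Theorem~\ref{thm:main} fails for curves when $p=1$, and for local complete intersection surfaces for every $p$. Theorem~\ref{thm:lci} is sharp for $e=2,3$ and all $t\ge2$. We do not know whether it is sharp for $e\ge4$, or whether the case $p=1=\dim S/I$ of Theorem~\ref{thm:main} holds in positive characteristic.

The use of Schur complexes of (\ref{eq:A}) comes from Yang \cite{Ya,Yc}, and reading regularity from complexes that are not exact goes back to Gruson, Lazarsfeld, and Peskine \cite{GLP}; see also \cite{Chardin,EHL}. The additional ingredient here is the multiplication of $S/I$. It lets us insert extra tensor factors, which push the cohomology of the relevant complexes away from $V(I)$ into degrees where it is harmless.

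\section{Preliminaries}
\subsection{Notation and Conventions}
Put $R=S/I$ and $\delta=\dim R$. Complexes are graded, bounded above, and indexed cohomologically, and their terms are finitely generated. Tensor products are over $S$, and retracts are taken in the graded derived category. We write $\sup C$ for the largest $i$ with $H^i(C)\ne0$. For complexes of free modules over any ring, $\sup(C\otimes C')\le\sup C+\sup C'$. Local hypercohomology is denoted by $\HH^j_\m$. A module $M$ has $\reg M\le c$ exactly when $H^j_\m(M)_\nu=0$ for $\nu+j>c$.

Let $r(t)=\max\{t,\lceil\frac{n+t}{p+1}\rceil\}$. Then
\begin{equation}\label{eq:c}
c(t)=r(t)(d-1)+t,\qquad r(t)(p+1)\ge n+t,\qquad c(t)<c(t+1)\le c(t)+d.
\end{equation}

Let $F$ be the minimal free resolution of $I$. For $G=F$, or $G=A$ as in (\ref{eq:A}), let $\wh G$ be the augmented complex $G\to S$, with $S$ in degree $1$. Then $Q=\wh F[1]$ is a free resolution of $R$, with $Q^0=S$ and $Q/Q^0=F[1]$. Lift the multiplication of $R$ to a map of complexes
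\[\mu\colon Q\otimes Q\lra Q\quad\text{with}\quad\mu(x\otimes1)=x.\]
This is possible because $Q\otimes Q^0$ is a termwise split subcomplex of $Q\otimes Q$. Finally, put
\[Y_k=Q\otimes F^{\otimes k}\simeq\cone\bigl(F^{\otimes(k+1)}\lra F^{\otimes k}\bigr).\]

\subsection{Spectral sequences}
We use the two hypercohomology spectral sequences \cite[Section~5.7]{Weibel}, and nothing in this subsection depends on the field. A complex $C$ of free modules has \textbf{height at most $c$} if each $C^i$ is generated in degrees at most $c-i$. Heights add under tensor product, and the shift $[1]$ lowers height by one.

\begin{lemma}\label{lem:height}
If $C$ has height at most $c$, then $\HH^j_\m(C)_\nu=0$ for $\nu+j>c$.
\end{lemma}
\begin{proof}
The module $\HH^j_\m(C)$ is a subquotient of $H^{n+1}_\m(C^{j-n-1})$, which vanishes in degrees above $c-(j-n-1)-(n+1)=c-j$.
\end{proof}

\begin{lemma}\label{lem:dim}
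If $\dim H^i(C)<j-i$ whenever $H^i(C)\ne0$, then $\HH^j_\m(C)=0$.
\end{lemma}
\begin{proof}
The terms $H^{j-i}_\m(H^i(C))$ of the second spectral sequence are zero by Grothendieck vanishing.
\end{proof}

\subsection{Schur complexes}
For a complex $C$ of free modules, $\Sym^sC$ is the summand of $C^{\otimes s}$ on which the symmetric group acts trivially, with the usual sign rule \cite[Chapter~2]{Weyman}. The copy of $S$ in $\wh G$ has odd degree, so its symmetric square vanishes. This gives an exact sequence, natural in $G$,
\begin{equation}\label{eq:ses}
0\lra(\Sym^{s-1}G)[-1]\lra\Sym^s\wh G\lra\Sym^sG\lra0.
\end{equation}

\begin{lemma}\label{lem:retract}
For $s\ge1$ and $k\ge0$, the complex $\Sym^s\wh F$ is a retract of $\Sym^s\wh F\otimes Q^{\otimes k}$.
\end{lemma}
\begin{proof}
We have $\wh F^{\otimes s}\cong Q^{\otimes s}[-s]$. The map $x\mapsto x\otimes1^{\otimes k}$ from $Q^{\otimes s}$ to $Q^{\otimes(s+k)}$ has a left inverse, obtained by applying $\mu$ repeatedly to the last two factors. Restrict this left inverse to $\Sym^s\wh F\otimes Q^{\otimes k}$ and project to $\Sym^s\wh F$.
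\end{proof}

\subsection{Hochschild complexes}
This subsection is needed only for Theorem~\ref{thm:lci}. Let $W_m$ be the quotient of $F^{\otimes m}$ by the symmetric tensors. It is a summand of $F^{\otimes m}$. It is exact away from $V(I)$, because there $F$ is homotopy equivalent to a free module of rank one.

\begin{lemma}\label{lem:HKR}
Assume that $\Proj R$ is a local complete intersection. Let $j,k\ge0$, and suppose that
\[\HH^j_\m(Y_k)_\nu=0\quad\text{and}\quad\HH^{j+2l}_\m(Q\otimes W_{k+l})_\nu=0\ \text{ for all }l\ge1.\]
Then $H^j_\m(I^k/I^{k+1})_\nu=0$.
\end{lemma}
\begin{proof}
Let $E$ be a Tate resolution of $R$, that is, a resolution that is a free graded-commutative differential $S$-algebra on variables of negative cohomological degree. Then $E$ and $\overline E=E/S$ are homotopy equivalent to $Q$ and $F[1]$. The normalized Hochschild complex of $E$ over $S$ is
\[B=\bigoplus_{m\ge0}B_m,\qquad B_m=E\otimes(\overline E[1])^{\otimes m}\simeq Y_m[2m].\]
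Its differential is the sum of the internal one and the Hochschild boundary $b\colon B_m\to B_{m-1}$. Put $\Omega^m=\Sym^m_E(\Omega_{E/S}[1])$. We use the Hochschild--Kostant--Rosenberg theorem for free graded-commutative differential algebras over a ring containing $\mathbb Q$ \cite[Section~5.4]{Loday}: the maps $B_m\to\Omega^m$ given, up to sign, by $a_0\otimes\cdots\otimes a_m\mapsto\frac1{m!}a_0\,da_1\cdots da_m$ form a quasi-isomorphism $B\to\bigoplus_m\Omega^m$. In particular, the component $B\to\Omega^k$ has a section in the derived category.

Let $\Gamma_m\subseteq B_m$ be the tensor product of $E$ with the symmetric tensors in $(\overline E[1])^{\otimes m}$. Since $E$ is graded-commutative, $b(\Gamma_m)=0$. Hence
\[B'=B\Big/\Bigl(\bigoplus_{m<k}B_m\oplus\bigoplus_{m>k}\Gamma_m\Bigr)\]
is a quotient complex. The map $B\to\Omega^k$ factors through it, so $\Omega^k$ is a retract of $B'$. Filtering by $m$ exhibits $B'[-2k]$ as an increasing union of subcomplexes whose successive quotients are quasi-isomorphic to $Y_k$ and to $Q\otimes W_{k+l}[2l]$ for $l\ge1$. The hypothesis therefore gives $\HH^j_\m(\Omega^k[-2k])_\nu=0$.

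Now $\Omega^k[-2k]\simeq\Sym^k_R(\mathbb L[-1])$, where $\mathbb L=R\otimes_E\Omega_{E/S}$ is the cotangent complex of $R$ over $S$. The complex $\mathbb L[-1]$ lives in degrees $\le0$ and has $H^0=I/I^2$. Wherever $I$ is generated by a regular sequence, it is quasi-isomorphic to the free $R$-module $I/I^2$ \cite{Quillen}. So there is a map $\Omega^k[-2k]\to I^k/I^{k+1}$ whose cone has cohomology of finite length, all in negative degrees. By Lemma~\ref{lem:dim}, this map is onto on $\HH^j_\m$.
\end{proof}

\section{Proof of the regularity bounds}
We first bound the symmetric powers of $F$, and then its tensor powers.

\begin{lemma}\label{lem:sym}
If $I$ is virtually $(d,p)$-linear and $\delta\le p$, then for all $t\ge1$,
\[\HH^j_\m(\Sym^tF)_\nu=0\quad\text{whenever }j\ge1\text{ and }\nu+j>c(t).\]
\end{lemma}
\begin{proof}
By (\ref{eq:ses}), there are exact sequences
\[\HH^j_\m(\Sym^s\wh F)\lra\HH^j_\m(\Sym^sF)\lra\HH^j_\m(\Sym^{s-1}F).\]
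Since $\Sym^0F=S$ has height at most $0$ and $c$ is increasing, it is enough to prove, for every $s\ge1$, that
\begin{equation}\label{eq:goal}
\HH^j_\m(\Sym^s\wh F)_\nu=0\quad\text{whenever }j\ge1\text{ and }\nu+j>c(s).
\end{equation}
Lift $A^0\to I$ to a map of complexes $\varphi\colon A\to F$. Put $P=\wh A[1]$ and $r=r(s)$, and consider the induced map
\[\alpha\colon C=\Sym^s\wh A\otimes P^{\otimes(r-s)}\lra C'=\Sym^s\wh F\otimes Q^{\otimes(r-s)}.\]
The complexes $\wh A$ and $P$ have heights at most $d$ and $d-1$. So $C$ has height at most $sd+(r-s)(d-1)=c(s)$. By Lemmas~\ref{lem:height} and~\ref{lem:retract}, (\ref{eq:goal}) follows if $\alpha$ is onto on $\HH^j_\m$ for $j\ge1$. By Lemma~\ref{lem:dim}, this follows in turn from
\begin{equation}\label{eq:claim}
\sup\cone(\alpha)_\p\le-h\quad\text{for every homogeneous prime }\p,\text{ where }h=\dim S/\p.
\end{equation}

Suppose that $\p\not\supseteq I$. Then $C'_\p$ is exact, and $\wh A_\p$ has cohomology only in degree $-p$. Using (\ref{eq:c}), we get
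\[\sup C_\p\le-sp-(r-s)(p+1)=s-r(p+1)\le-n.\]
Hence $\sup\cone(\alpha)_\p\le-n-1\le-h$.

Suppose that $\p\supseteq I$, so that $h\le\delta\le p$. We have $\sup\cone(\varphi)_\p\le-h-1$. For $\p=\m$ this says that $A^0\to I$ is onto, and for $\p\ne\m$ the cone has cohomology only in degree $-p-1$. The cone of $\varphi^{\otimes s}$ is an iterated extension of complexes $A^{\otimes a}\otimes\cone(\varphi)\otimes F^{\otimes b}$, so the same bound holds for it and for its summand $\cone(\Sym^s\varphi)$. By (\ref{eq:ses}),
\[\sup\cone\bigl(\Sym^s\wh A\to\Sym^s\wh F\bigr)_\p\le-h.\]
Likewise $\sup\cone(P^{\otimes(r-s)}\to Q^{\otimes(r-s)})_\p\le-h-2$, while $\Sym^s\wh A$ lives in degrees $\le1$. Factoring $\alpha$ through $\Sym^s\wh A\otimes Q^{\otimes(r-s)}$ now gives (\ref{eq:claim}).
\end{proof}

\begin{lemma}\label{lem:tensor}
Over any field, let $I$ be $(d,p)$-linear with $\delta<p$. Then for all $k\ge0$ and $t\ge1$:
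\begin{enumerate}
\item $\HH^j_\m(Y_k)_\nu=0$ whenever $j\ge0$ and $\nu+j\ge c(k+1)$.
\item $\HH^j_\m(F^{\otimes t})_\nu=0$ whenever $j\ge1$ and $\nu+j>c(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (2) follows from (1) and the exact sequences
\[\HH^{j-1}_\m(Y_k)\lra\HH^j_\m(F^{\otimes(k+1)})\lra\HH^j_\m(F^{\otimes k}).\]
For (1), put $\overline Q=Q/Q^0$ and identify $Y_k$ with $(Q\otimes\overline Q^{\otimes k})[-k]$. Let $P\subseteq Q$ be the subcomplex of terms in degrees $\ge-p-1$. It has height at most $d-1$. With $r=r(k+1)$, the complex $C=P^{\otimes r}[-k]$ has height at most $r(d-1)+k=c(k+1)-1$. Define $\rho\colon C\to Y_k$ as the shift of the composite
\[P^{\otimes r}\subseteq Q^{\otimes r}\lra Q^{\otimes(k+1)}\lra Q\otimes\overline Q^{\otimes k},\]
where the first arrow applies $\mu$ repeatedly to the last two factors and the second is the projection. By Lemma~\ref{lem:height}, it is enough to show that $\rho$ is onto on $\HH^j_\m$ for $j\ge0$.

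Let $Y'\subseteq Y_k$ be the subcomplex of terms in degrees $\ge1-p$. We claim that its inclusion factors through $\rho$. The projection $Q\otimes Q\to Q\otimes\overline Q$ has the section
\[\theta(x\otimes\overline y)=x\otimes y-\mu(x\otimes y)\otimes1,\]
which is a well-defined map of complexes because $\mu(x\otimes1)=x$. Applying $\theta$ in positions $(0,1),(1,2),\dots,(k-1,k)$, in this order, gives a section $\Theta$ of $Q^{\otimes(k+1)}\to Q\otimes\overline Q^{\otimes k}$.

Take $y=y_0\otimes\overline y_1\otimes\cdots\otimes\overline y_k$ in $Y'$, with $y_i\in Q^{-a_i}$, and set $a_{k+1}=0$. Then $a_0\ge0$, $a_1,\dots,a_k\ge1$, and $\sum a_i\le k+p-1$. It follows that $a_i+a_{i+1}\le p+1$ for $0\le i\le k$. Each term of $\Theta(y)$ has in position $i$ one of $1$, $y_i$, $\mu(1\otimes y_{i+1})$, or $\mu(y_i\otimes y_{i+1})$, and all of these lie in $P$. So $y\mapsto\Theta(y)\otimes1^{\otimes(r-k-1)}$ maps $Y'$ to $C$, and its composite with $\rho$ is the inclusion. This proves the claim.

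Let $\Phi=\cone(\rho)$. By the claim, the map $Y_k\to\Phi$ factors in the derived category through $Y_k/Y'$. That complex lives in degrees $\le-p$, so the map also factors through the truncation $\tau_{\le-p}\Phi$. For $\p\not\supseteq I$, the complex $(Y_k)_\p$ is exact and $P_\p$ has cohomology only in degree $-p-1$. By (\ref{eq:c}),
\[\sup\Phi_\p\le k-r(p+1)-1\le-n-2.\]
Thus $\dim H^i(\Phi)\le\delta<-i$ for $-n-1\le i\le-p$, and trivially $\dim H^i(\Phi)<-i$ for $i\le-n-2$. Lemma~\ref{lem:dim} gives $\HH^j_\m(\tau_{\le-p}\Phi)=0$ for $j\ge0$. Hence $\HH^j_\m(Y_k)\to\HH^j_\m(\Phi)$ is zero, and $\rho$ is onto on $\HH^j_\m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both (a) and (b) we have $\delta\le\min\{2,p\}$. Let $\Psi$ be the cone of the natural map $\Sym^tF\to I^t$. Its cohomology lies in negative degrees and is supported on $V(I)$, so has dimension at most $2$. Moreover, $H^{-1}(\Psi)$ is the kernel of $\Sym^t(I)\to I^t$, which has dimension at most $1$ by hypothesis. By Lemma~\ref{lem:dim}, the map
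\[\HH^j_\m(\Sym^tF)\lra H^j_\m(I^t)\]
is onto for $j\ge1$. As $H^0_\m(I^t)=0$, Lemma~\ref{lem:sym} gives $\reg(I^t)\le c(t)$. If $t\ge n/p$, then $c(t)=td$.

Over an arbitrary field, with $\delta\le\min\{1,p-1\}$, the cone of $F^{\otimes t}\to I^t$ has cohomology of dimension at most $1$, all in negative degrees. The same argument applies with Lemma~\ref{lem:tensor}(2) in place of Lemma~\ref{lem:sym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lci}]
Here $\delta=e+1<p$. Put $\beta=c(t)+\lfloor e/2\rfloor(d-2)$. It is enough to show that $\reg(I^k/I^{k+1})<\beta$ for $0\le k<t$, since these modules filter $S/I^t$. Fix $j\ge0$ and $\nu$ with $\nu+j\ge\beta$. We check the hypotheses of Lemma~\ref{lem:HKR}.

Lemma~\ref{lem:tensor}(1) gives $\HH^j_\m(Y_k)_\nu=0$, because $\beta\ge c(k+1)$. Now let $l\ge1$, and write $i=j+2l$ and $W=W_{k+l}$. The cohomology of $Q\otimes W$ lies in degrees $\le0$ and has dimension at most $\delta$. So $\HH^i_\m(Q\otimes W)=0$ if $i>\delta$.

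If $i<\delta$, then $l\le\lfloor e/2\rfloor$, and (\ref{eq:c}) gives
\[\nu+i\ge c(t)+l(d-2)+2l=c(t)+ld\ge c(k+l+1).\]
Since $Q\otimes W$ is a summand of $Y_{k+l}$, Lemma~\ref{lem:tensor}(1) shows that $\HH^i_\m(Q\otimes W)_\nu=0$.

If $i=\delta$, then $l-1\le\lfloor e/2\rfloor$, and
\[\nu+i\ge c(t)+(l-1)(d-2)+2l>c(t)+(l-1)d\ge c(k+l).\]
Since $W$ is a summand of $F^{\otimes(k+l)}$, Lemma~\ref{lem:tensor}(2) shows that $\HH^\delta_\m(W)_\nu=0$. The complex $F\otimes W$ is exact away from $V(I)$, so $\HH^{\delta+1}_\m(F\otimes W)=0$ by Lemma~\ref{lem:dim}. Hence $\HH^\delta_\m(W)\to\HH^\delta_\m(Q\otimes W)$ is onto, and the target vanishes in degree $\nu$.
\end{proof}

\section{Sharpness of the bounds}
Each example is the truncation $I=J_{\ge d}$ of a $(d,p)$-linear ideal $J$. Such an $I$ is generated in degree $d$. It is linear for $p$ steps, because $J/I$ lives in degrees below $d$, so that $\Tor_{i+1}^S(J/I,\CC)$ lives in degrees at most $d+i$. Also $I^t=(J^t)_{\ge td}$, and therefore
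\[\reg(I^t)=\max\{td,\reg(J^t)\}.\]

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Write $d=(p+1)b+1$ and take $J=(x_0^{b+1},\dots,x_n^{b+1})$. It is $(d,p)$-linear, since $(i+1)(b+1)\le d+i$ for $i\le p$. The largest degree of a monomial outside $J^t$ is $(t-1)(b+1)+(n+1)b$. Hence
\[\reg(I^t)=t+(d-1)\max\left\{t,\frac{n+t}{p+1}\right\},\]
and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
In $S=\CC[x_0,\dots,x_{p+1},y]$, put
\[f=x_0^d+\cdots+x_{p+1}^d,\qquad K=(y,x_0^2,\dots,x_{p+1}^2),\qquad J=yK+(f).\]
Then $J$ defines the smooth variety $\{y=f=0\}$, of dimension $p$. Since $f\in K$, there is an exact sequence $0\to yK\to J\to(S/y)(-d)\to0$. The module $\Tor_i^S(yK,\CC)$ lives in degrees at most $2i+3$, and $2i+3\le d+i$ for $i\le p$. So $J$ is $(d,p)$-linear.

The form $u=yf^{t-1}x_0\cdots x_{p+1}$ has degree $td$, and $\m u\subseteq J^t$. An element of $J^t$ that is homogeneous of degree one in $y$ lies in $yf^{t-1}(x_0^2,\dots,x_{p+1}^2)$, so $u\notin J^t$. Thus $H^0_\m(S/J^t)_{td}\ne0$ and $\reg(J^t)>td$.
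\end{proof}

The last example needs some preparation. Fix $e\ge2$ and $d>e$. Let $T=\CC[x_0,x_1,x_2]$ and $U=T[w_0,\dots,w_e]$, where $\deg w_i=-2d$. We also grade $U$ by \textbf{weight}, the degree in the variables $w_i$. Choose a general $3\times(e+1)$ matrix $\phi$ of forms of degree $3d$ in $T$, and put
\[g_i=\sum_j\phi_{ij}w_j\quad(i=1,2,3),\qquad M=U/(g_1,g_2,g_3).\]
Each $g_i$ has degree $d$ and weight $1$. On $\PP^2$, the matrix $\phi$ has rank at least $2$ everywhere, and has rank $2$ on a locus of codimension $e-1$, which is empty for $e\ge4$. A dimension count shows that $g_1,g_2,g_3$ is a regular sequence in $U$.

Let $\pi\colon Z=\PP(\mc O\oplus\mc O(2d)^{e+1})\to\PP^2$ be the bundle of one-dimensional quotients, with fiber coordinates $\sigma,w_0,\dots,w_e$. Let $X\subseteq Z$ be the zero scheme of $g_1,g_2,g_3$. The same count shows that $X$ is a local complete intersection of dimension $e$, with no component inside $\{\sigma=0\}$. For $e\ge4$ it is a projective bundle over $\PP^2$, hence smooth. Embed $X$ by the complete linear series of the very ample bundle $H=\mc O_Z(2)\otimes\pi^*\mc O(1)$. Let $S=\Sym H^0(X,H)$, and let $J\subseteq S$ be the ideal of $X$.

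Write $U_j$ and $M_j$ for the parts of weight $j$, and $\mc G_j$ for the sheaf on $\PP^2$ associated to $M_j$. For $i\ge0$, no term of the Koszul resolution of $H^i|_X$ on $Z$ has higher direct images, since the fibers of $\pi$ have dimension at least $3$. Therefore
\begin{equation}\label{eq:push}
H^l(X,H^i)=\bigoplus_{j=0}^{2i}H^l(\PP^2,\mc G_j(i))\quad\text{for }i\ge0.
\end{equation}
In particular $S=T[Z_1,Z_2]$, where $Z_j=H^0(\mc G_j(1))$. We give $Z_j$ weight $j$.

\begin{lemma}\label{lem:X}
We have $S/J=\bigoplus_{i\ge0}H^0(X,H^i)$ and $\reg(J)\le d$.
\end{lemma}
\begin{proof}
The Koszul complex resolves $M_j$ over $T$. Its $l$-th term is a sum of copies of $T((2j-3l)d)$, where $0\le l\le\min\{j,3\}$. From the cohomology of line bundles on $\PP^2$ we obtain:
\begin{enumerate}
\item $H^2(\mc G_j(i))=0$ for $i\ge-2$.
\item $H^1(\mc G_j(i))=0$ if $j=1$ and $i\ge d-2$, or if $j\ne1$ and $i\ge-1$.
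\item $(U_j)_i\to H^0(\mc G_j(i))$ is onto if $j\ne2$ and $i\ge0$.
\end{enumerate}
A monomial of degree $i\ge1$ and weight $j\le2i$ in $U$ is a product of $i$ monomials of degree $1$ and weight at most $2$. By (3), $S_i\to H^0(X,H^i)$ is onto in every weight $j\ne2$. In weight $2$ it is onto because $\mc G_2$ is $0$-regular by (1) and (2). Finally, $d-1-l\ge0$ for $l\le e$, so (\ref{eq:push}), (1), and (2) give $H^l(X,H^{d-1-l})=0$ for all $l\ge1$. Hence $\reg(S/J)\le d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
By Lemma~\ref{lem:X}, $I=J_{\ge d}$ has a linear resolution. It is enough to find a nonzero element of $H^0_\m(S/J^t)$ of degree $td+d-3$ for each $t\ge2$.

We have $Z_1=(U_1)_1$, which gives a map of $T$-algebras $\psi\colon T[Z_1]\to U$. Choose a $3\times3$ matrix $G$ with entries in $T[Z_1]$, of weight $1$ and degree $d-1$, such that the forms $\gamma_i=\sum_{a=0}^2G_{ia}x_a$ satisfy $\psi(\gamma_i)=g_i$. Then $\gamma_i\in J$. The cofactors $G^{ia}$ satisfy
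\[x_a\det G=\sum_iG^{ia}\gamma_i\quad\text{and}\quad x_bG^{ia}-x_aG^{ib}\in(\gamma_1,\gamma_2,\gamma_3).\]
By the second relation, for fixed $i$ the fractions $G^{ia}/x_a$ glue to a section of $\mc G_2(2d-3)$. By Lemma~\ref{lem:X}, it is represented by a form $v_i\in S$ of weight $2$, and then $G^{ia}-x_av_i\in J$ for all $a$. Put
\[u=\det G-\sum_iv_i\gamma_i,\qquad\text{so that}\qquad x_au=\sum_i(G^{ia}-x_av_i)\gamma_i\in J^2.\]
The form $\gamma_1^{t-2}u$ has degree $td+d-3$ and weight $t+1$. It vanishes on the scheme defined by $J^t$ outside $X\cap\{x_0=x_1=x_2=0\}=X\cap\{\sigma=0\}$. This scheme has no embedded points, because $X$ is a local complete intersection. So $\gamma_1^{t-2}u$ defines an element of $H^0_\m(S/J^t)$.

Suppose that $\gamma_1^{t-2}u\in J^t$. Write $J_{(j)}$ for the weight $j$ part of $J$. As $J_{(0)}=0$, we have $\gamma_1^{t-2}u\in J_{(1)}^{t-1}J_{(2)}$. The modules $M_1$ and $M_2$ have projective dimension at most $2$ over $T$, so they embed in the section modules of $\mc G_1$ and $\mc G_2$. In particular $\psi(J_{(1)})\subseteq\sum_iTg_i$. Extending $\psi$ to a map $S\to U\otimes_\CC\Sym Z_2$, we get
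\[g_1^{t-2}\psi(u)=\sum_{|\lambda|=t-1}g^\lambda\,\psi(h_\lambda)\quad\text{with }h_\lambda\in J_{(2)}.\]
The monomials $g^\lambda$ are linearly independent over $T$. Take the parts that are linear in $Z_2$ and compare the coefficients of $g_1^{t-1}$. We find that $v=v_1+h_{(t-1,0,0)}$ lies in $T[Z_1]$. Since $G^{1a}-x_av\in J$, it follows that
\begin{equation}\label{eq:boundary}
\psi(G^{1a})=x_a\psi(v)\quad\text{in }M_2,\text{ for }a=0,1,2.
\end{equation}

Consider the Koszul complex $K(x;M)$ on $x_0,x_1,x_2$, with generators $\varepsilon_a$, and its cycles $\eta_i=\sum_a\psi(G_{ia})\varepsilon_a$. Equation (\ref{eq:boundary}) says that $\eta_2\wedge\eta_3$ is a boundary. On the other hand, let $K(x,g;U)$ be the Koszul complex with further generators $\zeta_i$ whose differentials are the $g_i$. Setting $\zeta_i=0$ gives a quasi-isomorphism $K(x,g;U)\to K(x;M)$, since the $g_i$ form a regular sequence. The source is the tensor product of $K(x;U)$ with the exterior algebra on the three cycles $\zeta_i-\eta_i$. Its homology is therefore the exterior algebra over $U/(x_0,x_1,x_2)$ on these cycles. So the class of $\eta_2\wedge\eta_3$ is nonzero, a contradiction.
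\end{proof}

\end{document}
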